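\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Stable solutions beyond quartic volume growth]{Stable solutions on manifolds \\ with nonnegative Ricci curvature: \\ beyond quartic volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Liouville theorems for stable solutions of $-\Delta u=f(u)$ on complete $n$-manifolds with nonnegative Ricci curvature. When $f\ge0$, a stable solution which is bounded below is constant if $n\le5$, if $n\le9$ and the volume growth is Euclidean, or if $n=10$ and the volume ratio tends to a positive limit at a power rate. In every dimension, the same holds if the volume grows at most like $R^d$ with $d<4+2/\sqrt{n-1}$. Examples show that the order $n^{-1/2}$ of this gain over quartic growth is optimal. The main tool is a geometric Poincar\'e inequality weighted by a power of the $P$-function, which also gives a splitting theorem for nonlinearities of any sign.
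\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

In what follows, $M$ is a complete, connected, smooth Riemannian manifold without boundary, of dimension $n\ge2$, \emph{with $\Ric\ge0$}. Integrals are taken with respect to the Riemannian volume, and $\fint$ stands for an average. Unless otherwise stated, $C$ is a positive constant depending only on $n$. We put
$$ m=\sqrt{n-1}.$$

We fix $o\in M$ and write $r$ for the distance from $o$, $\B_R=\{r<R\}$, and $\V_R$ for the volume of $\B_R$. Our standard cutoff is $\tau_R=\min\{1,(2-r/R)_+\}$. By the Bishop--Gromov theorem, $\theta(R)=R^{-n}\V_R$ is nonincreasing, so that
$$ \delta(R)=\log\frac{\theta(R)}{\theta(2R)}\in[0,\,n\log2].$$
Also, the distance $\varrho$ from any point satisfies $\Delta\varrho\le(n-1)/\varrho$ and $\Delta(\varrho^2/2)\le n$ in the sense of distributions.

We need four more classical consequences of $\Ric\ge0$. The first is the Sobolev--Poincar\'e inequality (see \cite{MSC}): for Lipschitz $\phi$ and $p=n/(n-1)$,
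\begin{equation}\label{SOB}
\Big(\fint_{\B_R}\Big|\phi-\fint_{\B_R}\phi\Big|^p\Big)^{1/p}\le CR\fint_{\B_R}|\nabla\phi|.
\end{equation}
The second comes from Moser's iteration (see \cite{SC1,SC2}): if $z\ge0$ is Lipschitz in $\B_{2R}$, then
\begin{align}
\sup_{\B_R}z&\le C\fint_{\B_{2R}}z&&\text{if $z$ is subharmonic,}\label{SUB}\\
\fint_{\B_R}z&\le C\inf_{\B_R}z&&\text{if $z$ is superharmonic.}\label{SUP}
\end{align}
The third is the estimate of \cite{CY}: if $z\ge0$ is harmonic in $\B_R$, then
\begin{equation}\label{CY}
|\nabla z|\le Cz/R\quad\text{in }\B_{R/2}.
\end{equation}
Finally, by Theorem 6.33 of \cite{CC}, there is $\phi_R\in C_0^\infty(\B_{2R},[0,1])$ with
\begin{equation}\label{CUT}
\phi_R=1\text{ on }\B_R,\qquad|\Delta\phi_R|\le CR^{-2}.
\end{equation}

We study solutions $u\in C^2(M)$ of
\begin{equation}\label{PDE}
-\Delta u=f(u),\qquad f\in C^1(\R).
\end{equation}
They belong to $W^{3,2}_{\rm loc}$ by elliptic regularity. A solution is called stable when
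$$ Q(\xi)=\int_M|\nabla\xi|^2-f'(u)\xi^2\ge0$$
for all compactly supported Lipschitz functions $\xi$. Given a primitive $F$ of $f$, we set
$$ v=|\nabla u|,\qquad P=\frac{v^2}{2}+F(u).$$
On $\{v>0\}$ we define
$$ \A=\big(|\nabla^2u|^2-|\nabla v|^2\big)^{1/2},\qquad \K=\A^2+\Ric(\nabla u,\nabla u),$$
and we let $\A=\K=0$ on $\{v=0\}$. Components of tensors and covariant derivatives refer to an orthonormal frame, and repeated indices are summed.

\section{Main results}

Our main result is the following Liouville theorem.

\begin{theorem}\label{T1}
Let $f\ge0$ and let $u$ be a stable solution of \eqref{PDE} which is bounded below. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $n\le5$;
\item[(ii)] $n\le9$ and $\limsup_{R\to+\infty}R^{\epsilon-n}\V_R>0$, where $\epsilon=\epsilon(n)>0$ is the constant of Theorem~\ref{T4};
\item[(iii)] $n=10$ and $\sum_{j\ge0}\delta(2^j)^{1/80}<+\infty$;
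\item[(iv)] $\liminf_{R\to+\infty}R^{-d}\V_R<+\infty$ for some $d<4+\dfrac{2}{\sqrt{n-1}}$.
\end{itemize}
Then $u$ is constant.
\end{theorem}

Case (ii) includes all manifolds of dimension $n\le9$ with Euclidean volume growth. The series in (iii) converges whenever $\theta(R)$ tends to a positive limit at a power rate.

Farina, Sire and Valdinoci obtained this conclusion for bounded solutions when $\liminf R^{-4}\V_R=0$, under an additional positivity assumption on the Ricci tensor (Theorem~3 of \cite{FSV}). Farina, Mari and Valdinoci \cite{FMV} then reached $n\le4$, with a volume growth which is still quartic, up to a logarithm. To our knowledge, these were the best results for a general $f\ge0$ on manifolds. In $\R^n$, Dupaigne and Farina \cite{DF} proved the Liouville property for $n\le10$, building on the work of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. Their argument uses the dilations of $\R^n$, and they mention manifolds as a motivation. Cases (ii) and (iii) contain their theorem, for $f\in C^1$.

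The bound $n\le10$ is sharp, since the conclusion fails in $\R^n$ for $n\ge11$ (see \cite{DF}). One might therefore expect (iv) to hold for all $d\le10$. This is false: no exponent larger than $4$ works in all dimensions.

\begin{theorem}\label{T2}
Let $n\ge11$ and
$$ d>4+\frac{6}{\sqrt{n-1}-2}.$$
Then there are a complete metric on $\R^n$ and a nonnegative $f\in C^1(\R)$ with the following properties. The sectional curvature is nonnegative, the Ricci tensor is positive definite somewhere, $\V_R=O(R^d)$ as $R\to+\infty$, and \eqref{PDE} has a bounded, nonconstant, stable solution.
\end{theorem}

Thus, for $n\ge11$, the supremum $d_*(n)$ of the exponents for which case (iv) of Theorem~\ref{T1} is valid satisfies
$$ \frac{2}{\sqrt{n-1}}\le d_*(n)-4\le\frac{6}{\sqrt{n-1}-2}.$$

The idea behind case (iv) does not depend on the sign of $f$, and it gives the following rigidity result.

\begin{theorem}\label{T3}
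Let $u$ be a stable solution of \eqref{PDE} and let $0\le\sigma<1/\sqrt{n-1}$. If $\sigma>0$, assume that $F(u)\ge0$ on $M$. Suppose that there are compactly supported Lipschitz functions $\varphi_k$, with $\varphi_k=1$ on $\B_k$, such that
\begin{equation}\label{PAR}
\lim_{k\to+\infty}\int_M|\nabla u|^2P^\sigma|\nabla\varphi_k|^2=0.
\end{equation}
Then either $u$ is constant, or $M$ is isometric to a product $M'\times\R$ and $u$ is a strictly monotone function of the last variable. In particular, $u$ is constant if $\Ric$ is positive definite at some point.
\end{theorem}

Here $P^0=1$. For bounded $u$, one can always choose $F$ with $F(u)\ge0$. The case $\sigma=0$ is the known one: it covers the main result of \cite{FSV}, where $M$ is compact, or parabolic with $|\nabla u|$ bounded, and the splitting in Theorem~1 of \cite{FMV}. (The nonvanishing of $\Ric$ in \cite{FSV} has to be read as positive definiteness at some point, as the Allen--Cahn layer on $S^2\times\R$ shows.) A positive $\sigma$ takes advantage of the decay of the solution. For instance, if $P=O(r^{-2})$, then \eqref{PAR} holds as soon as $\V_R=o(R^{4+2\sigma})$.

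Cases (ii) and (iii) of Theorem~\ref{T1} follow from two more precise statements.

\begin{theorem}\label{T4}
Let $n\le9$. There is $\epsilon=\epsilon(n)\in(0,1/2]$ with the following property. Suppose that
\begin{equation}\label{VOL}
\limsup_{R\to+\infty}R^{\epsilon-n}\V_R>0,
\end{equation}
that $f\ge0$, and that $u$ is a stable solution of \eqref{PDE} with $u\ge-c(1+r)^\epsilon$ for some $c>0$.

Then $u$ is constant.
\end{theorem}

\begin{theorem}\label{T5}
Let $n\ge10$ and suppose that $\sum_{j\ge0}\delta(2^j)^{1/(8n)}<+\infty$. Let $f\ge0$ and let $u$ be a stable solution of \eqref{PDE}, bounded below, such that
\begin{equation}\label{DEC}
\inf_{\B_R}u-\inf_Mu=o\big(R^{-n/2+2+\sqrt{n-1}}\big)\qquad\text{as }R\to+\infty.
\end{equation}
Then $u$ is constant.
\end{theorem}

The dimension in Theorem~\ref{T4} is sharp, because $-\Delta u=e^u$ has a stable solution in $\R^{10}$ asymptotic to $-2\log|x|$ (see \cite{DF}). Condition \eqref{DEC} is automatic when $n=10$. When $n\ge11$, the $o$ cannot be replaced by $O$, by the radial examples of \cite{Vil}. For the Euclidean versions of these two theorems, see \cite{DF,PZZ,HZZ}. We do not know whether the volume assumptions in Theorem~\ref{T1} can be dropped for $6\le n\le10$.

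The proofs start from the geometric Poincar\'e inequality of \cite{SZ1,SZ2}, which was extended to manifolds in \cite{FSV}. We test it with powers of $P$. This function is classical (see \cite{Mod}), and its gradient bound \eqref{DP} below appears, in $\R^n$, in the recent work \cite{HZZ}. For Theorems~\ref{T4} and~\ref{T5}, we follow the dilation argument of \cite{CFRS}, replacing the position vector by an approximate one in the manner of \cite{CC}. The difficulty is that the resulting errors, which involve the Ricci tensor, are only small in $L^1$, while they get multiplied by $|\nabla u|^2$, for which no scale invariant pointwise bound is available. We overcome it by integrating the Bochner formula against a truncation of $P$.

In \S\ref{S2} and \S\ref{S3} we derive the weighted inequality, and in \S\ref{S4} we obtain energy estimates for $f\ge0$. Theorems~\ref{T1}--\ref{T3} are treated in \S\ref{S5}--\ref{S7}. The approximate position vector is studied in \S\ref{S8}, and Theorems~\ref{T4} and~\ref{T5} are proved in \S\ref{S9}--\ref{S10}.

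\section{A preliminary result}\label{S2}

\begin{lemma}\label{POINT}
Let $u$ solve \eqref{PDE} and let $T_{ikj}=u_iu_{kj}-u_ku_{ij}$. Then
\begin{equation}\label{TT}
|T|^2=2v^2\A^2,\qquad P_k=T_{iki}=(v^2\delta_{ik}-u_iu_k)_i,
\end{equation}
and
\begin{equation}\label{DP}
|\nabla P|\le m\,v\,\A.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{PDE}, $P_k=u_iu_{ik}-u_k\Delta u$, which gives the second formula in \eqref{TT}. The other claims are trivial where $v=0$. At a point where $v>0$, choose the frame so that $\nabla u=ve_n$. Then $v_j=u_{nj}$, and so
$$ \A^2=\sum_{\alpha<n}\sum_{j\le n}u_{\alpha j}^2.$$
The only components of $T$ that may be nonzero are $T_{n\alpha j}=-T_{\alpha nj}=vu_{\alpha j}$, with $\alpha<n$. Hence $|T|^2=2v^2\A^2$ and
$$ |\nabla P|^2=v^2\sum_{\alpha<n}u_{\alpha n}^2+v^2\Big(\sum_{\alpha<n}u_{\alpha\alpha}\Big)^2\le(n-1)v^2\A^2.\qedhere$$
\end{proof}

\section{A geometric inequality}\label{S3}

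The Bochner formula gives $\frac12\Delta v^2=|\nabla v|^2+\K-f'(u)v^2$ almost everywhere. Integrating it against $\phi^2$, as in the proof of Theorem~6 of \cite{FSV}, one finds
\begin{equation}\label{SZ}
Q(v\phi)=\int_Mv^2|\nabla\phi|^2-\K\phi^2
\end{equation}
for every compactly supported Lipschitz $\phi$.

\begin{theorem}\label{WEI}
Let $u$ be a stable solution of \eqref{PDE} and let $0\le\sigma<1/m$. If $\sigma>0$, assume that $F(u)\ge0$. Then, for every compactly supported Lipschitz $\phi$,
\begin{equation}\label{GF}
(1-m\sigma)^2\int_M\K P^\sigma\phi^2\le\int_Mv^2P^\sigma|\nabla\phi|^2.
\end{equation}
In particular, if \eqref{PAR} holds, then $\K$ vanishes identically and $P$ is constant.
\end{theorem}

\begin{proof}
For $\sigma=0$, \eqref{GF} follows from \eqref{SZ}. Otherwise, let $W=(P+t)^{\sigma/2}$, with $t>0$. Since $v^2\le2P$, \eqref{DP} gives
$$ v|\nabla W|\le\frac\sigma2\,\frac{mv^2\A}{P+t}\,W\le m\sigma\sqrt\K\,W.$$
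We use stability and \eqref{SZ} with $W\phi$ in place of $\phi$. In terms of $L^2$ norms,
$$ \|\sqrt\K\,W\phi\|\le\|v\nabla(W\phi)\|\le\|vW\nabla\phi\|+m\sigma\|\sqrt\K\,W\phi\|.$$
Letting $t\to0$, we get \eqref{GF}.

If \eqref{PAR} holds, then $\K P^\sigma=0$ almost everywhere. On $\{v>0\}$, $\K$ is continuous and $P^\sigma>0$. Thus $\K\equiv0$, and $P$ is constant by \eqref{DP}.
\end{proof}

\section{Energy lemmata}\label{S4}

A superharmonic function on a compact manifold is constant. So, in this section and in \S\ref{S5} and \S\ref{S8}--\ref{S10}, we assume that $M$ is noncompact, that $f\ge0$, and that $u$ is a stable solution with
\begin{equation}\label{LOW}
u\ge-c(1+r)^{1/2}\qquad\text{for some }c>0.
\end{equation}
In these sections the radii $R$ and $\rho$ are powers of $2$. We define
$$ \omega(R)=\fint_{\B_R}\Big(u-\inf_{\B_R}u\Big),\qquad E(R)=R\Big(\fint_{\B_R}v^2\Big)^{1/2},$$
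$$ \Omega(R)=\sup_{k\ge0}2^{-k/2}E(2^kR).$$
By this definition and volume doubling,
\begin{equation}\label{DOU}
\Omega(2R)\le\sqrt2\,\Omega(R),\qquad\Omega(R)\le C\,\Omega(2R).
\end{equation}
We will often use \eqref{DOU} without comment. The first lemma is a Riemannian form of the $W^{1,2}$ estimate of \cite{CFRS}, from which we borrow the use of $\Div(v\nabla u)$.

\begin{lemma}\label{ENE}
We have
\begin{equation}\label{EO}
\omega(R/2)\le CE(R),\qquad E(R)\le C\omega(4R),
\end{equation}
and
\begin{equation}\label{EI}
E(R)\le C\Big(\inf_{\B_{4R}}u-\inf_{\B_{8R}}u\Big).
\end{equation}
In particular, $\Omega(R)$ is finite.
\end{lemma}

\begin{proof}
Let $\bar u=\fint_{\B_R}u$. The function $(\bar u-u)_+$ is subharmonic, so \eqref{SUB} and \eqref{SOB} give
$$ \omega(R/2)\le\fint_{\B_{R/2}}|u-\bar u|+\sup_{\B_{R/2}}(\bar u-u)_+\le C\fint_{\B_R}|u-\bar u|\le CE(R).$$

Next, $\nabla P=v\nabla v+f(u)\nabla u$. Therefore, by \eqref{DP}, almost everywhere,
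$$ |\nabla v^2|\le2mv\A+2f(u)v,\qquad 2f(u)v\le mv\A-\Div(v\nabla u).$$
Let $k=4n+2$ and $J=\fint_{\B_{2R}}v^2\tau_R^{k-2}$. By \eqref{SZ} with $\phi=\tau_R^{k/2}$ and the Cauchy--Schwarz inequality, $R\fint_{\B_{2R}}v\A\tau_R^k\le CJ$. Integrating the two inequalities above against $\tau_R^k$, we deduce that $R\fint_{\B_{2R}}|\nabla(v^2\tau_R^k)|\le CJ$. Hence, by \eqref{SOB},
$$ \Big(\fint_{\B_{2R}}(v^2\tau_R^k)^p\Big)^{1/p}\le CJ.$$
The number $t=2n/(2n+1)$ satisfies $kt=k-2$ and $t/p+3(1-t)=1$. So H\"older's inequality gives $J\le(CJ)^t\big(\fint_{\B_{2R}}v^{2/3}\big)^{3(1-t)}$.

Now let $U=u-\inf_{\B_{4R}}u+s$, with $s>0$. Testing $\Delta U\le0$ with $\tau_{2R}^2/U$, we find $\fint_{\B_{2R}}v^2U^{-2}\le CR^{-2}$. Consequently,
$$ J\le C\Big(\fint_{\B_{2R}}v^{2/3}\Big)^3\le C\Big(\fint_{\B_{2R}}\frac{v^2}{U^2}\Big)\Big(\fint_{\B_{2R}}U\Big)^2\le\frac{C}{R^2}\big(\omega(4R)+s\big)^2.$$
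Letting $s\to0$ completes the proof of \eqref{EO}. Then \eqref{EI} follows from \eqref{SUP}, applied to $u-\inf_{\B_{8R}}u$, and $\Omega$ is finite by \eqref{LOW}.
\end{proof}

\begin{lemma}\label{PF}
There is a primitive $F$ of $f$ such that $F(u)\ge0$ on $M$ and, for every $\sigma\in[0,1/m)$ and every $R$,
\begin{equation}\label{HI}
\fint_{\B_R}\big(P^{1+\sigma}+R^2\K P^\sigma\big)\le C_\sigma\Big(\frac{\Omega(R)}{R}\Big)^{2+2\sigma},
\end{equation}
where $C_\sigma$ depends only on $n$ and $\sigma$.
\end{lemma}

\begin{proof}
Start from any primitive and let $\bar P_R=\fint_{\B_R}P$. By \eqref{SOB}, \eqref{DP} and \eqref{SZ},
$$ \fint_{\B_R}|P-\bar P_R|\le CR\fint_{\B_R}v\A\le CR^{-2}\Omega(R)^2.$$
It follows that $|\bar P_{2^{k+1}R}-\bar P_{2^kR}|\le C2^{-k}R^{-2}\Omega(R)^2$ for $k\ge0$. Thus $\bar P_R$ has a finite limit as $R\to+\infty$, and we add a constant to $F$ so that this limit is zero. Then
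\begin{equation}\label{P1}
\fint_{\B_R}|P|\le CR^{-2}\Omega(R)^2.
\end{equation}
The right hand side is $O(1/R)$ at infinity, and so $\fint_{\B_R}|F(u)|\to0$.

Suppose that $F(u(x_0))<0$ for some $x_0$, and pick $t>u(x_0)$ with $F(t)<0$. Since $F$ is nondecreasing, $|F(u)|\ge|F(t)|$ on $\{u<t\}$. So the proportion of $\B_R$ occupied by this set tends to zero. By \eqref{SUB}, the subharmonic function $z=(t-u)_+$ then satisfies $\sup_{\B_R}z\le\frac12\sup_{\B_{2R}}z$ for all large $R$. As $z(x_0)>0$, we see that $\sup_{\B_R}z$ grows at least linearly, against \eqref{LOW}. Therefore $F(u)\ge0$.

For $s\in[0,\sigma]$, Theorem~\ref{WEI} now gives
\begin{equation}\label{P2}
R^2\fint_{\B_R}\K P^s\le C_\sigma\fint_{\B_{2R}}P^{1+s}.
\end{equation}
Also, $|\nabla P^{1+s}|\le C(\K P^s)^{1/2}(P^{1+s})^{1/2}$ by \eqref{DP}. Hence, by \eqref{SOB},
$$ \Big(\fint_{\B_R}P^{(1+s)p}\Big)^{1/p}\le C_\sigma\fint_{\B_{2R}}P^{1+s}.$$
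We apply this with $1+s=1,p,p^2,\dots$, as long as $s\le\sigma$. Together with \eqref{P1}, \eqref{DOU} and H\"older's inequality, this bounds the first term in \eqref{HI}. The second one is then bounded by \eqref{P2}.
\end{proof}

Under the assumptions of this section, $F$ will always be the primitive given by Lemma~\ref{PF}.

\begin{lemma}\label{TOR}
The solution $z_R\in H^1_0(\B_R)$ of $-\Delta z_R=1$ satisfies $0\le z_R\le CR^2$ in $\B_R$ and $|\nabla z_R|\le CR$ in $\B_{R/2}$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the distance from a point at which $r=2R$. In $\B_R$ we have $R\le\varrho\le3R$ and, weakly, $\Delta\varrho^{-n}\ge2n\varrho^{-n-2}$. So $z_R+(3R)^{n+2}\varrho^{-n}$ is subharmonic there, and the first claim follows from the weak maximum principle. For the second, apply \eqref{CY} on $M\times\R$ to the harmonic function $z_R(x)+t^2/2$.
\end{proof}

The last lemma of this section controls $u$ by its radial derivative, through
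$$ D(R)=R\Big(\frac1{\V_R}\int_{\B_{2R}\setminus\B_R}(\partial_ru)^2\Big)^{1/2}.$$
It plays the role of Lemma~3.1 of \cite{CFRS} and of the estimates of \cite{Cab}.

\begin{lemma}\label{RAD}
There is an integer $L=L(n)\ge3$ such that, for every $R$,
$$ \Omega(2^{-L}R)\le\tfrac12\Omega(R)+CD(R).$$
\end{lemma}

\begin{proof}
Let $w\in H^1_0(\B_R)$ solve $-\Delta w=f(u)$. Then $w\ge0$ and
$$ \int_{\B_R}w=\int_{\B_R}z_Rf(u)\le CR^2\int_Mf(u)\tau_R=CR^2\int_M\langle\nabla u,\nabla\tau_R\rangle\le C\V_RD(R).$$
The function $h=u-\inf_{\B_R}u-w$ is harmonic in $\B_R$. It is nonnegative by the maximum principle, and its average is at most $\omega(R)$. By \eqref{CY}, its values in $\B_{R/2}$ are comparable to each other, and $|\nabla h|\le C\omega(R)/R$ there. Since $w\ge0$, for $\rho\le R/2$ we get
$$ \omega(\rho)\le\operatorname*{osc}_{\B_\rho}h+\fint_{\B_\rho}w\le C\frac\rho R\,\omega(R)+C\Big(\frac R\rho\Big)^nD(R).$$
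So, by \eqref{EO},
$$ E(\rho)\le C\frac\rho R\,\Omega(R)+C\Big(\frac R\rho\Big)^nD(R)\qquad\text{for }\rho\le R/8.$$
For $\rho\ge R/4$ we have $E(\rho)\le C(\rho/R)^{1/2}\Omega(R)$. Multiplying by $(2^{-L}R/\rho)^{1/2}$ and taking the supremum over $\rho\ge2^{-L}R$, we obtain
$$ \Omega(2^{-L}R)\le C2^{-L/2}\Omega(R)+C2^{nL}D(R),$$
with $C$ independent of $L$. It remains to take $L$ large.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Cases (ii) and (iii) are contained in Theorems~\ref{T4} and~\ref{T5}, whose proofs do not use this section.

In case (iv), we may increase $d$ and write $d=4+2\sigma$ with $0<\sigma<1/m$. Since $u$ is bounded below, \eqref{EI} shows that $\Omega(R)\to0$ as $R\to+\infty$. By \eqref{HI},
$$ \int_Mv^2P^\sigma|\nabla\tau_R|^2\le\frac2{R^2}\int_{\B_{2R}}P^{1+\sigma}\le C_\sigma R^{-d}\V_R\,\Omega(R)^{2+2\sigma}.$$
By (iv), this tends to zero along a sequence of powers of $2$, so \eqref{PAR} holds. By Theorem~\ref{WEI}, $P$ is constant, and by \eqref{P1} this constant is zero. As $v^2\le2P$, $u$ is constant.

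We turn to case (i). If $n\le4$, then (iv) holds with $d=4$. If $n=5$ and (ii) fails, then $\V_R=o(R^{5-\epsilon})$. Since $5-\epsilon<4+2/\sqrt4$, (iv) holds again. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

The manifold will consist of long conical pieces with smaller and smaller apertures. In this section constants may depend on all the parameters of the construction, and $\asymp$ denotes equality up to such constant factors, for $r\ge1$.

The assumption on $d$ means that $(d-1)(1-2/m)>3$. Since $m>3$, this holds for $d=10$, so we may suppose that $d<n$. Let $b=(d-1)/(n-1)\in(0,1)$ and fix $\Lambda\ge16$ so large that
\begin{equation}\label{LA}
\mu=(d-1)\Big(1-\frac2m\Big)-\frac{m}{\log\Lambda}>3.
\end{equation}
Put $r_k=\Lambda^k$, $s_k=r_k^{b-1}$ and $I_k=[r_k,r_k+\sqrt{r_k}]$. Take a smooth nondecreasing $\zeta$, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,+\infty)$, and define $\psi$ by
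$$ \psi(0)=0,\qquad\psi'(r)=1-\sum_{k\ge1}(s_{k-1}-s_k)\,\zeta\Big(\frac{r-r_k}{\sqrt{r_k}}\Big).$$
Then $\psi$ is concave, $\psi=r$ near $0$, $\psi'\asymp r^{b-1}$ and $\psi\asymp r^b$.

The metric $dr^2+\psi^2g_{S^{n-1}}$ on $\R^n$ is smooth and complete, and $\V_R=O(R^d)$. Its radial and tangential sectional curvatures are $-\psi''/\psi\ge0$ and $(1-\psi'^2)/\psi^2\ge0$. The Ricci tensor is positive definite where $\psi''<0$.

Let $A=\psi^{n-1}$ and $H=A'/A=m^2\psi'/\psi$. Then $H\asymp1/r$,
\begin{equation}\label{HH}
-H'=\frac{H^2}{m^2}+m^2\frac{|\psi''|}{\psi}>0,
\end{equation}
and, at infinity, $H'=O(r^{-3/2})$ and $H''=O(r^{-2})$. Choose a smooth, positive, nonincreasing function $y$ on $(0,+\infty)$ such that
$$ y(r)=\frac1r\ \text{ near }0,\qquad y(r)=\frac{H(r-\sqrt r)}{m}\ \text{ for }r\ge4.$$
Define $v>0$ by
\begin{equation}\label{DV}
Av^2y=\exp\int_1^r\Big(y-\frac{H'}{y}\Big).
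\end{equation}
Near $0$ the integrand is $n/r$, so $v$ is a multiple of $r$ there.

We claim that $v$ is integrable. Write $t=r-\sqrt r$. Since $dt=(1-\frac1{2\sqrt r})\,dr$ and $y\asymp1/r$, for $R\ge4$ we have
$$ \int_4^Ry\,dr\le\frac1m\int_2^RH(t)\,dt+\int_4^R\frac{y}{2\sqrt r}\,dr\le\frac1m\log A(R)+C.$$
Moreover, $H(t)\ge H(r)$ and $\psi(t)\le\psi(r)$, so \eqref{HH} gives, for $r\ge4$,
$$ -\frac{H'(r)}{y(r)}\le\frac{H(r)}{m}+m\frac{|\psi''(r)|}{\psi'(t)}.$$
The last term is supported in the intervals $I_k$, $k\ge1$. If $r\in I_k$, then $t\le r_k$ and $\psi'(t)\ge s_{k-1}$, so its integral over $I_k$ is at most $m$. At most $\log R/\log\Lambda$ of these intervals meet $[0,R]$. Hence $Av^2y\le CA^{2/m}r^{m/\log\Lambda}$ for $r\ge4$, that is, $v^2\le Cr^{1-\mu}$. The claim follows from \eqref{LA}.

Thus $u(r)=\int_r^{+\infty}v$ is a smooth, bounded, positive function on $M$, strictly decreasing in $r$. We define $f$ on $(0,u(0))$ by
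$$ f(u(r))=-\Delta u=v'+Hv.$$
By \eqref{DV},
\begin{equation}\label{LV}
2\frac{v'}v=y-\frac{H'}y-\frac{y'}y-H.
\end{equation}
Since $H'\le0$ and $y'\le0$, this shows that $f>0$. Differentiating the definition of $f$,
\begin{equation}\label{FP}
-f'(u)v=v''+Hv'+H'v.
\end{equation}
At infinity, $y'=O(r^{-3/2})$ and $y''=O(r^{-2})$, so \eqref{LV} gives $v'/v=O(r^{-1/2})$ and $v''/v=O(r^{-1})$. Therefore $f(u(r))$ and $f'(u(r))$ tend to zero as $r\to+\infty$. Also, $f$ is constant near $u(0)$. Extending $f$ by zero on the left and by this constant on the right, we obtain a nonnegative $f\in C^1(\R)$ for which $u$ solves \eqref{PDE}.

Finally, let $w=v\exp(-\int_1^ry)$. This function is constant near the origin, so it is smooth and positive on $M$. By \eqref{FP} and \eqref{LV},
$$ \frac{\Delta w+f'(u)w}{w}=-H'+y^2-y'-Hy-2y\frac{v'}v=0.$$
Hence $Q(\xi)=\int_Mw^2|\nabla(\xi/w)|^2\ge0$, as in \cite{FCS}, and $u$ is stable. \qed

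\section{Proof of Theorem \ref{T3}}\label{S7}

By Theorem~\ref{WEI}, $\K\equiv0$ and $P$ is constant. Suppose that $u$ is not constant. Then $P^\sigma$ is a positive constant, and we are in the situation of \cite{FMV}. We give the short argument for completeness.

By \eqref{PAR} and \eqref{SZ}, $Q(v\varphi_k)\to0$. The Cauchy--Schwarz inequality for the nonnegative form $Q$ shows that the associated bilinear form satisfies $Q(v\varphi_k,\xi)\to0$ for every $\xi\in C_0^\infty(M)$. Thus $v\ge0$ is a weak solution of $\Delta v+f'(u)v=0$, and $v>0$ by the strong maximum principle.

The unit field $\nu=\nabla u/v$ satisfies $|\nabla\nu|=\A/v=0$. As $v=\sqrt{2(P-F(u))}$ is a positive function of $u$, we have $\nu=\nabla t$, where $t$ is a strictly increasing function of $u$. So $t$ has a parallel unit gradient, whose flow is an isometry from $\{t=t(o)\}\times\R$ onto $M$. On such a product, $\Ric$ is nowhere positive definite. \qed

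\section{A useful vector field}\label{S8}

We return to the assumptions of \S\ref{S4} and put $\kappa=1/(8n)$. The field in the next lemma, and its unweighted estimates, come from the proof of the almost rigidity theorem in \cite{CC}. The new point is the weight $v^2$.

\begin{lemma}\label{VEC}
For every $R$ there is a smooth vector field $X_R$ on $\B_R$ such that $|X_R|\le CR$ in $\B_{R/2}$, and such that
$$ \Theta_R^2=|\nabla X_R-\Id|^2+\Ric(X_R,X_R)+R^{-2}|X_R-r\nabla r|^2$$
satisfies
$$ \fint_{\B_{R/8}}v^2\Theta_R^2\le C\delta(R)^{2\kappa}R^{-2}\Omega(R)^2.$$
\end{lemma}

\begin{proof}
We may assume that $u$ is not constant. Rescaling the metric and multiplying $u$ by a positive constant, we may also assume that $R=1$ and $\Omega(1)=1$. We write $\delta=\delta(1)$, and in this proof the volume measure is normalized so that $\V_1=1$. Let
$$ h=\frac12-nz_1,\qquad X=\nabla h,\qquad S=\nabla X-\Id,\qquad q=\frac{r^2}2-h,$$
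with $z_1$ as in Lemma~\ref{TOR}. Then $\Delta h=n$, $|X|\le C$ in $\B_{1/2}$, $q\in H^1_0(\B_1)$ and $|q|\le C$.

The distribution $\lambda=n-\Delta(r^2/2)$ is a nonnegative measure on $M$. The Lipschitz function $\zeta=(\min\{1,r^{-n}\}-2^{-n})_+$ is at least $1/2$ on $\B_1$, so
$$ \frac12\lambda(\B_1)\le\int_M(n\zeta+r\partial_r\zeta)=n(\V_1-2^{-n}\V_2)=n(1-e^{-\delta})\le n\delta.$$
Since $-\Delta q=\lambda$ in $\B_1$, we have $q\ge0$. Moreover, by approximation, $\int\langle\nabla q,\nabla\phi\rangle\le2n\delta\sup\phi$ for all bounded nonnegative $\phi\in H^1_0(\B_1)$. Taking $\phi=q$ and $\phi=z_1$, we get
\begin{equation}\label{QQ}
\int_{\B_1}|\nabla q|^2+q\le C\delta.
\end{equation}

Now let $\Psi=|X|^2/2-h$. By the Bochner formula,
$$ \nabla\Psi=SX,\qquad\Delta\Psi=|S|^2+\Ric(X,X)\ge0.$$
As $X-r\nabla r=-\nabla q$, we have $\Theta_1^2=\Delta\Psi+|\nabla q|^2$. Also, $\Psi=(|X|^2-r^2)/2+q$, so $|\Psi|\le C|\nabla q|+q$ in $\B_{1/2}$. By \eqref{CUT} and \eqref{QQ},
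\begin{equation}\label{UNW}
\int_{\B_{1/4}}\Delta\Psi\le\int_M\Psi\,\Delta\phi_{1/4}\le C\sqrt\delta.
\end{equation}

To insert the weight, fix $N>0$. By \eqref{HI} with $\sigma=1/n$,
\begin{equation}\label{TAIL}
\int_{\B_1\cap\{P>N\}}(P+\K)\le CN^{-1/n}.
\end{equation}
Let $\tau=\tau_{1/8}$ and $I=\int_MP\tau^2\Delta\Psi$. We integrate by parts and use \eqref{TAIL}, together with $|\nabla P|\le C\sqrt{P\K}$ and $|S|^2\le\Delta\Psi$:
\begin{align*}
\int_M(P-N)_+\tau^2\Delta\Psi&=-\int_M\big\langle\nabla\big((P-N)_+\tau^2\big),SX\big\rangle\\
&\le C\int_{\{P>N\}}\tau|S|\sqrt P\,\big(\sqrt\K+\sqrt P\big)\le C\sqrt{I\,N^{-1/n}}.
\end{align*}
Since $P\le N+(P-N)_+$, this and \eqref{UNW} give $I\le CN\sqrt\delta+CN^{-1/n}$. As $\nabla q$ is bounded in $\B_{1/2}$, \eqref{QQ} and \eqref{TAIL} also give
$$ \int_{\B_{1/8}}P|\nabla q|^2\le CN\delta+CN^{-1/n}.$$
We take $N=\delta^{-1/4}$, or let $N\to+\infty$ if $\delta=0$. The result follows, because $v^2\le2P$ and $\delta\le C$.
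\end{proof}

We now test stability along a vector field. For $X=x$ in $\R^n$, the next statement is Lemma~2.1 of \cite{CFRS}. What matters on a manifold is that the error involves $\nabla^2u$ only through $\K$.

\begin{lemma}\label{DIL}
Let $X$ be a Lipschitz vector field and $\eta\ge0$ a compactly supported Lipschitz function. Put $u_X=\langle\nabla u,X\rangle$ and $S=\nabla X-\Id$. Then
\begin{equation}\label{DI}
\begin{split}
&\int_M(n-2)v^2\eta^2+v^2\langle X,\nabla\eta^2\rangle-2u_X\langle\nabla u,\nabla\eta^2\rangle-u_X^2|\nabla\eta|^2\\
&\qquad\le C\int_M\eta v^2|S|\big(\eta+\eta|S|+|X||\nabla\eta|\big)\\
&\qquad\qquad+C\int_M\eta^2|X|\,v\sqrt\K\,\Big(|S|+\sqrt{\Ric(X,X)}\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\eta X$ and $\xi=u_iZ_i$. Differentiating \eqref{PDE} and commuting derivatives, $u_{ijj}=-f'(u)u_i+\Ric_{ij}u_j$. We multiply by $\xi Z_i$ and integrate:
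$$ \int_Mf'(u)\xi^2=\int_Mu_{ij}(\xi_jZ_i+\xi Z_{i,j})+\xi\Ric(\nabla u,Z).$$
Since $\xi_j=u_{kj}Z_k+u_kZ_{k,j}$, it follows that
\begin{equation}\label{QZ}
0\le Q(\xi)=\int_M\sum_j(u_iZ_{i,j})^2+T_{ikj}Z_kZ_{i,j}-\xi\Ric(\nabla u,Z).
\end{equation}
Here $Z_{i,j}=\eta\delta_{ij}+\eta S_{ij}+X_i\eta_j$. So the first term in \eqref{QZ} differs from
$$ v^2\eta^2+u_X\langle\nabla u,\nabla\eta^2\rangle+u_X^2|\nabla\eta|^2$$
by at most $C\eta v^2|S|(\eta+\eta|S|+|X||\nabla\eta|)$.

As $T_{ikj}$ is antisymmetric in $i$ and $k$, the second term equals
$$ \eta^2X_kP_k+\eta^2T_{ikj}X_kS_{ij}.$$
By \eqref{TT}, $|T|\le Cv\sqrt\K$ and
\begin{align*}
\int_M\eta^2X_kP_k&=-\int_M(v^2\delta_{ik}-u_iu_k)(\eta^2X_k)_i\\
&\le-\int_M\Big((n-1)v^2\eta^2+v^2\langle X,\nabla\eta^2\rangle-u_X\langle\nabla u,\nabla\eta^2\rangle\Big)\\
&\qquad+C\int_M\eta^2v^2|S|.
\end{align*}
Finally, $\Ric\ge0$ implies $|\Ric(\nabla u,X)|\le\sqrt{\K\,\Ric(X,X)}$. Inserting these facts in \eqref{QZ}, we obtain \eqref{DI}.
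\end{proof}

From now on, a subscript $j\in\mathbb Z$ on $E$, $D$, $\Omega$, $\theta$ or $\delta$ means evaluation at $R=2^j$. We set
$$ \beta=\max\Big\{0,\frac n2-2-m\Big\},\qquad a=n-2-2\beta,\qquad c_n=n-2+a-\frac{a^2}4.$$
If $3\le n\le9$, then $\beta=0$ and $c_n=(n-2)(10-n)/4>0$. If $n\ge10$, then $a=2+2m$ and $c_n=0$.

\begin{lemma}\label{KEY}
Let $n\ge3$. For all integers $i<l$,
\begin{equation}\label{KE}
\theta_i4^{\beta i}E_i^2+c_n\sum_{j=i}^{l-1}\theta_j4^{\beta j}D_j^2\le C\theta_l4^{\beta l}\Omega_l^2+C\sum_{j=i}^{l+1}\delta_{j+4}^\kappa\,\theta_j4^{\beta j}\Omega_j^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho=\max\{r,2^i\}$ and $\eta=\varrho^{-a/2}\tau_{2^l}$, so that $\eta+\varrho|\nabla\eta|\le C\varrho^{-a/2}$. For $i\le j\le l+1$, set
$$ \chi_i=\tau_{2^i},\qquad\chi_j=\tau_{2^j}-\tau_{2^{j-1}}\ \text{ if }j>i.$$
These functions are nonnegative and add up to $1$ on $\B_{2^{l+1}}$. Moreover $|\nabla\chi_j|\le C2^{-j}$, and $2^{j-1}\le\varrho\le2^{j+1}$ on the support of $\chi_j$.

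We apply Lemma~\ref{DIL} to $X=\sum_j\chi_jX_{2^{j+4}}$, which satisfies $|X|\le C\varrho$. In $\B_{2^{l+1}}$,
$$ S=\sum_j\chi_j(\nabla X_{2^{j+4}}-\Id)+\sum_j(X_{2^{j+4}}-r\nabla r)\otimes\nabla\chi_j.$$
Using also the convexity of the form $\Ric$, we see that, almost everywhere in this ball,
$$ |S|+\sqrt{\Ric(X,X)}+\varrho^{-1}|X-r\nabla r|\le C\sum_{j:\,\chi_j>0}\Theta_{2^{j+4}},$$
and the sum has at most two terms at each point.

Replacing $X$ by $r\nabla r$ in the left hand side of \eqref{DI} changes the integrand by at most $C\varrho^{-a-1}v^2|X-r\nabla r|$. Therefore
\begin{equation}\label{RA}
\begin{split}
&\int_M\big((n-2)\eta^2+r\partial_r\eta^2\big)v^2-\big(2r\partial_r\eta^2+r^2(\partial_r\eta)^2\big)(\partial_ru)^2\\
&\qquad\le C\sum_{j=i}^{l+1}2^{-aj}\int_{\B_{2^{j+1}}}v\,\Theta_{2^{j+4}}\big(v+v\,\Theta_{2^{j+4}}+2^j\sqrt\K\big).
\end{split}
\end{equation}
By the Cauchy--Schwarz inequality, Lemma~\ref{VEC} and \eqref{HI} with $\sigma=0$, the $j$th term on the right is at most
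$$ C2^{-aj}\V_{2^j}\,\delta_{j+4}^\kappa\,4^{-j}\Omega_j^2=C\delta_{j+4}^\kappa\,\theta_j4^{\beta j}\Omega_j^2.$$

In $\B_{2^i}$, the integrand on the left of \eqref{RA} is $(n-2)2^{-ai}v^2$. In $\B_{2^l}\setminus\B_{2^i}$ it is
$$ r^{-a}\Big((n-2-a)v^2+\Big(2a-\frac{a^2}4\Big)(\partial_ru)^2\Big)\ge c_nr^{-a}(\partial_ru)^2,$$
since $a\le n-2$. In $\B_{2^{l+1}}\setminus\B_{2^l}$ it is at least $-C2^{-al}v^2$, and it vanishes elsewhere. Integrating over these regions gives \eqref{KE}.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S9}

If $n=2$, we regard $u$ as a stable solution on $M\times\R$, which satisfies \eqref{VOL} in dimension $3$. So let $3\le n\le9$. We show that $\Omega$ doubles across any long range of scales on which $\theta$ is almost constant, and that \eqref{VOL} provides enough such ranges.

Let $\delta_*\in(0,1]$, to be fixed below. Call a pair of integers $i<l$ \emph{good} if
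$$ \sum_{j=i}^{l+5}\delta_j\le\delta_*.$$
For such a pair, the numbers $\theta_i,\dots,\theta_{l+1}$ differ by a factor at most $e$. Let $\Sigma=\sum_{j=i}^{l+1}\Omega_j^2$. Since $\beta=0$ and $c_n>0$, \eqref{KE} gives
$$ \sum_{j=i}^{l-1}D_j^2\le C\Omega_l^2+C\delta_*^\kappa\,\Sigma.$$
By Lemma~\ref{RAD}, $\Omega_j^2\le\frac12\Omega_{j+L}^2+CD_{j+L}^2$. We use this for $i\le j\le l-1-L$. The other terms of $\Sigma$, at most $L+2$ in number, are bounded by $C\Omega_l^2$. Hence
$$ \Sigma\le\Big(\frac12+C\delta_*^\kappa\Big)\Sigma+C\Omega_l^2.$$
We fix $\delta_*=\delta_*(n)$ so that $C\delta_*^\kappa\le1/4$. Then there is $C_0=C_0(n)\ge1$ such that
\begin{equation}\label{SUM}
\sum_{j=i}^l\Omega_j^2\le C_0\Omega_l^2\qquad\text{for every good pair.}
\end{equation}
If $(i,l)$ is good, so is $(i,j)$ for $i<j\le l$, and thus $\Omega_i^2\le C_0\Omega_j^2$. Summing in $j$ and using \eqref{SUM} again, we get $(l-i)\Omega_i^2\le C_0^2\Omega_l^2$. We fix an integer $J\ge\max\{6,4C_0^2\}$ and conclude that
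\begin{equation}\label{HALF}
\Omega_i\le\tfrac12\Omega_{i+J}\qquad\text{whenever $(i,i+J)$ is good.}
\end{equation}
For an arbitrary $i$, \eqref{DOU} gives $\Omega_i\le C_1\Omega_{i+J}$, with $C_1=C_1(n)\ge1$.

Let $b_k$ be the number of pairs among $(0,J),(J,2J),\dots,((k-1)J,kJ)$ which are not good. Each $\delta_j$ occurs in the sums attached to at most two of these pairs, so
$$ b_k\le\frac2{\delta_*}\sum_{j=0}^{kJ+5}\delta_j=\frac2{\delta_*}\log\frac{\theta_0}{\theta_{kJ+6}}.$$
By \eqref{VOL} and the monotonicity of $\theta$, the quantity $2^{\epsilon kJ}\theta_{kJ+6}$ stays away from zero along a sequence $k\to+\infty$. Along this sequence, $b_k\le2\epsilon kJ/\delta_*+O(1)$.

On the other hand, \eqref{EI} and the lower bound on $u$ give $\Omega_j=O(2^{\epsilon j})$ as $j\to+\infty$, because $\epsilon\le1/2$. Therefore, by \eqref{HALF}, along the same sequence,
$$ \Omega_0\le2^{-k}(2C_1)^{b_k}\Omega_{kJ}\le O(1)\,\Big(2^{\epsilon J-1}(2C_1)^{2\epsilon J/\delta_*}\Big)^k.$$
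The constants $J$, $C_1$ and $\delta_*$ depend only on $n$. We choose $\epsilon=\epsilon(n)\in(0,1/2]$ so that the last bracket is smaller than $1$. Then $\Omega_0=0$, which means that $u$ is constant. \qed

\section{Proof of Theorem \ref{T5}}\label{S10}

Here $\beta=n/2-2-m\ge0$. The test function behind \eqref{KE} is then modeled on the ones used in $\R^n$ in \cite{DF,PZZ}. Let
$$ N_i=\sup_{j\ge i}2^{\beta j}E_j.$$
By \eqref{EI} and \eqref{DEC}, $N_i$ is finite and tends to zero as $i\to+\infty$. Also, $2^{\beta j}\Omega_j\le N_j$. We divide \eqref{KE} by $\theta_i$, recall that $\theta_j\le\theta_i$ for $j\ge i$, and let $l\to+\infty$. This yields
$$ 4^{\beta i}E_i^2\le CN_i^2\sum_{j\ge i}\delta_j^\kappa\qquad\text{for every }i.$$
The right hand side is nonincreasing in $i$, and so
$$ N_i^2\le CN_i^2\sum_{j\ge i}\delta_j^\kappa.$$
Since the series converges, $N_i=0$ for large $i$. Hence $u$ is constant. \qed

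\end{document}
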